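# Deciding Position Constraints over Transducers, and a Doubly Exponential Lower Bound on String Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the chain-free fragment of string constraints, with word equations, transducers, regular constraints and linear length constraints, stays decidable when any number of position constraints, including ¬contains, are added. Earlier procedures required either flat languages, or a single ¬contains and no length constraints, and none allowed transducers. With transducers, the lengths of models cannot be described in linear integer arithmetic. Our procedure instead alternates between testing for a generic model and refining the search space. We also show that, outside the chain-free fragment, searching for models of exponential length is incomplete: one fixed quadratic system of word equations, with regular constraints of polynomial size, can force doubly exponential models.

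## 1 Introduction

String solvers decide the path conditions of programs that process text. These conditions combine word equations, regular constraints, length constraints, and transducers, which model sanitizers and replacement operations. The full combination is undecidable, and Gambhir [11] recently showed that equations with length constraints already are. Completeness guarantees therefore concern fragments. A central one is the *chain-free* fragment [1], which contains the straight-line fragment [19].

**Position constraints.** Chen, Havlena, Hečko, Holík, and Lengál [6] studied *position constraints*: disequalities, ¬prefixof, ¬suffixof, str.at and its negation, and ¬contains. The last is the difficult one, since it quantifies over all placements of a needle in a haystack. They decided position constraints together with chain-free word equations and lengths, provided that every variable under ¬contains has a flat language. Havlena et al. [14] removed flatness for a single ¬contains without lengths, and asked about several.

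Both results start from a monadic decomposition, in which variables range over independent regular languages. Transducers destroy this independence. They also rule out describing the lengths of models in linear integer arithmetic (LIA). Consider
$$x\in(a^*b)^*\ \wedge\ y=\mathrm{replaceAll}(x,a,\varepsilon)\ \wedge\ z\in a^*\ \wedge\ \neg\mathrm{contains}(za,x).$$
The lengths of its models are exactly the solutions of the nonlinear condition $|y|\le|x|\le|y|\cdot(|z|+1)$.

**The gist of the approach.** We replace the monadic decomposition by a multi-tape automaton and solve the following *rational-position* problem.

> **(RP)** Given a multi-tape automaton, an LIA constraint on its transition counts, and finitely many ¬contains constraints between concatenations of tapes and letters, is there an accepting run that satisfies them all?

We divide the runs into families and compute an LIA condition for each. The condition is necessary for solutions that use every transition often, but it is not sufficient for any one count vector. However, if it holds on a linear set of full dimension, then the family contains a solution. Otherwise, all solutions lie in smaller families, and we recurse.

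**The technical basis.** In a long random run, two long non-periodic outputs agree only if the automaton forces them to agree. Forced agreements are few and computable. The remaining matches involve periodic outputs and the ends of non-periodic ones. We prove that these ends can be taken to have bounded length.

**Summary of contributions.**

1. Chain-free constraints with transducers, regular constraints, length constraints and arbitrary position constraints are decidable (Theorem 7.1).
2. Allowing a variable as the replacement in replaceAll makes a single ¬contains undecidable (Theorem 7.2).
3. Shortest models of word equations with regular constraints can be doubly exponential (Theorem 7.3).

**Context.** The known upper bound on shortest solutions of word equations is doubly exponential, also with regular constraints [23, 8]. Plandowski and Rytter [24] showed that a single exponential bound would place unconstrained equations in NP, which remains open [25]. Theorem 7.3 shows that this bound is false once regular constraints are allowed. To our knowledge, it is the first super-exponential lower bound for that logic. It does not settle the unconstrained case. For Theorem 7.1 we prove termination but no complexity bound.

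## 2 Preliminaries

Words are over a finite alphabet, and positions are numbered from 0. As in [6], $\neg\mathrm{contains}(N,H)$ holds if the *needle* $N$ is not a factor of the *haystack* $H$. The other position constraints are $t\ne t'$, $\neg\mathrm{prefixof}(t,t')$, $\neg\mathrm{suffixof}(t,t')$, $x=\mathrm{str.at}(t,i)$ and $x\neq\mathrm{str.at}(t,i)$. Their terms are concatenations of variables and letters. The value of $\mathrm{str.at}(t,i)$ is $\varepsilon$ when $i$ is out of range.

A *relational constraint* is $T(t,t')$, where $T$ is a nondeterministic finite transducer and $t,t'$ are nonempty concatenations of variables. Equations use the identity transducer. Given a conjunction of such constraints, draw an edge from a variable occurrence $o$ to an occurrence $o'$ if the side opposite to $o$ contains an occurrence, other than $o'$, of the variable of $o'$. The conjunction is *chain-free* if this graph is acyclic [1].

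A *multi-tape automaton* is a finite automaton whose transitions write at most one letter on each of $k$ tapes. For a path $\pi$, we write $\pi|_j$ for its output on tape $j$ and $\#\pi$ for its vector of transition counts.

A *linear set* has the form $b+\mathbb Np_1+\dots+\mathbb Np_r$ with nonnegative integer vectors. Its *dimension* is that of its affine hull. We use two standard facts.

- **(F1)** Every set of nonnegative vectors defined in quantified LIA is effectively a finite union of linear sets [12]. The count vectors of the paths between two states are effectively LIA-definable [22].
- **(F2)** In a strongly connected graph, every integer circulation that is positive on all transitions is the count vector of a closed path at any chosen state (Euler).

A word is *$K$-flat* if it is a concatenation of at most $K$ words, each having a period at most $K$. The $K$-flat words form a regular language that is closed under factors.

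**Lemma 2.1.** *If a set $Y$ of $K$-flat words is closed under concatenation, then $Y\subseteq z^*$ for some $z$ with $1\le|z|\le K$.*

*Proof.* There are polynomially many $K$-flat words of each length, whereas two non-commuting words generate exponentially many. So the words of $Y$ commute and are powers of one primitive word $z$ [20]. If $Y$ has a nonempty word, then powers of $z$ have arbitrarily long factors with a period at most $K$. The Fine–Wilf theorem gives $|z|\le K$. ∎

## 3 Overview

We first remove the relational and regular constraints, in the spirit of the splitting procedures of [1, 19].

**Lemma 3.1.** *From a chain-free conjunction with regular constraints, one can compute finitely many multi-tape automata, each with a concatenation of tapes for every variable. The models are exactly the values of these concatenations on accepting runs.*

*Proof.* An acyclic graph has a sink $o$. Every variable on the side opposite to $o$ occurs only once in the whole conjunction. Remove that constraint and repeat. In reverse order of removal, each constraint has a side $y_1\cdots y_l$ of distinct variables that occur neither on its other side $t$ nor in earlier constraints.

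Process the constraints in this order, inverting $T$ if necessary so that $t$ is its input. Give each new variable of $t$ an unconstrained tape. Then $t$ is a concatenation of $r$ tapes, possibly with repetitions.

Extend the state of $T$ by a nondecreasing index $h\le l$, which says which $y_h$ is being written. Guess the states of $T$ at the boundaries of the $r$ factors, and run $r$ copies of $T$ in product with the current automaton. Copy $e$ reads the $e$-th factor and writes on a new tape $(e,h)$. Set $y_h=(1,h)\cdots(r,h)$.

Regular constraints are handled in the same way, without output. Any remaining variable gets an unconstrained tape. ∎

Lengths of variables are now linear in the transition counts. Sections 4 and 5 decide (RP), and Section 6 reduces the other position constraints to it.

## 4 Schemes

A *scheme* is an expression
$$u_0\,G_1\,u_1\cdots G_m\,u_m.$$
Here $u_0\cdots u_m$ is an accepting run, and $G_s$ is a nonempty strongly connected set of transitions through the state $q_s$ where $u_{s-1}$ ends. A *loop* of $G_s$ is a closed path at $q_s$ inside $G_s$. A *run of the scheme* replaces each $G_s$ by a loop $\pi_s$. Its *count vector* is $p=(\#\pi_1,\dots,\#\pi_m)$.

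Every path is a simple path with closed paths inserted. So the accepting runs are covered by finitely many schemes, whose components are strongly connected components of the automaton.

**Pieces.** On the runs of a scheme, every needle and haystack is a fixed concatenation of *pieces*. A piece is either a constant word or an output $\pi_s|_j$, denoted $(s,j)$. The endpoints of all pieces are affine functions of $p$.

The piece $(s,j)$ is *periodic* if the outputs of all loops of $G_s$ on tape $j$ are powers of one word. Otherwise it is *free*. This is decidable: take the primitive root $z$ of one nonempty output, and test whether the regular language of outputs lies in $z^*$.

A piece that is not free is determined by $p$. A needle is *flat* if it has no free piece. Its values are then $K$-flat for a computable $K$.

**Cuts.** Fix $K$ and scan a tape from the left. Whenever the part read since the last cut ceases to be $K$-flat, declare the current position a *cut* and restart after it. Then:

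- a factor containing no cut is $K$-flat;
- a factor containing two cuts is not $K$-flat.

After a product with finite automata, each transition records whether the letters it writes are cuts. If $(s,j)$ is free, then some transition of $G_s$ writes a cut on tape $j$, by Lemma 2.1.

**Cases.** A *case* consists of:

- a scheme over an automaton that records cuts for some $K$;
- a linear set $\Lambda$ of count vectors of its runs;
- a list of ¬contains constraints, some of them *registered*.

Registered needles must be $K$-flat on all runs of the scheme. A *solution* is a run that has its count vector in $\Lambda$ and satisfies all the constraints.

By (F1), an instance of (RP) splits into finitely many cases, with $K=1$ and nothing registered. The *rank* of a case is
$$\big(\text{number of constraints}+\text{number of unregistered constraints},\ \ \{\!\{|G_1|,\dots,|G_m|\}\!\},\ \ \dim\Lambda\big).$$
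Ranks are ordered lexicographically, with the multiset order in the middle. This order is well-founded.

A case is *ready* if the following hold.

- **(R1)** No coordinate is constant on $\Lambda$.
- **(R2)** Every needle has a piece $(s,j)$ such that $G_s$ writes on tape $j$.
- **(R3)** Every flat needle is registered.

**Lemma 4.1.** *A case that is not ready can be effectively replaced by finitely many cases of smaller rank, such that it has a solution iff one of them does.*

*Proof.* Suppose a transition $t$ of $G_s$ has the constant count $e$ on $\Lambda$. Then $\pi_s$ consists of $e+1$ paths in $G_s\setminus\{t\}$, separated by $t$. Cover these paths by schemes. This replaces $G_s$ by smaller components. The old count vector is an affine function of the new one, so (F1) gives the new linear sets.

If (R2) fails, some needle is a constant word. Avoiding it is a regular condition on the haystack. View the scheme as an automaton, track the image of every tape in a finite monoid recognizing this condition, and restrict the accepting states accordingly. Delete the constraint and split into cases again.

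If (R3) fails, increase $K$ until all flat needles are $K$-flat, and register them. Recompute the cuts by a product with the scheme, and split into cases again.

The last two steps decrease the first component of the rank. No step introduces new tape contents, so registered needles stay $K$-flat. ∎

## 5 Solving Not-Contains

Fix a ready case. We construct a formula for each kind of needle and then treat the whole system.

### 5.1 I: Needles with a Free Piece

**Twin pieces.** For every free piece $(s,j)$, fix loops $\beta,\gamma$ with $(\beta\gamma)|_j\ne(\gamma\beta)|_j$. Let $D$ exceed the lengths of all these paths $\beta\gamma$.

Let $(s,j)$ and $(s,j')$ be free pieces of the same component. An integer $\delta$ is a *twin shift* for them if
$$\pi|_j[i]=\pi|_{j'}[i+\delta]$$
for every loop $\pi$ and every $i$ for which both sides are defined. Positions $i$ and $i+\delta$ then form a *twin pair*.

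**Lemma 5.1.** *If $\delta$ is a twin shift, then $|\delta|<D$, and every loop writes equally many letters on $j$ and $j'$. The twin shifts are computable.*

*Proof.* Suppose $\delta\ge D$. Let $i$ be a position where $(\beta\gamma)|_j$ and $(\gamma\beta)|_j$ differ, and let $\tau$ be a loop with a long output on $j'$. The loops $\beta\gamma\tau$ and $\gamma\beta\tau$ have the same letter at position $i+\delta$ of tape $j'$, a contradiction. The case $\delta\le-D$ is symmetric.

Suppose a loop $\tau$ writes $e$ more letters on $j$ than on $j'$. Applying the definition to loops $\tau\pi$ shows that $\delta+e$ is also a twin shift. Since twin shifts are bounded, iterating gives $e=0$.

A *witness against* $\delta$ is a loop with different letters at positions $i$ and $i+\delta$ of the two tapes. Its existence is decidable by marking the two transitions, as in [6], and using (F1). ∎

**Formula construction.** Consider a constraint $\neg\mathrm{contains}(N,H)$. Pieces $A$ of $N$ and $B$ of $H$ with a twin shift $\delta$ determine an *anchor*, namely the offset
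$$\kappa(p)=\mathrm{start}(B)+\delta-\mathrm{start}(A).$$

Let $\mathcal L$ be the finite set of affine functions consisting of:

- the coordinates of $p$;
- for every constraint and every anchor, all differences between endpoints of pieces of $N$ and $H$, with $N$ placed at that anchor.

Choose an integer $c>\max(D,2)$ that also exceeds $|f|$ for every $f\in\mathcal L$ that is constant on $\Lambda$.

A *frame* $F$ chooses loops $\alpha_s,\omega_s$ in every component. Each must write at least $c$ letters and at least two cuts on every free piece of that component. These loops represent the beginning and the end of $\pi_s$.

Let all coordinates of $p$ be at least $2c$. The following positions are *visible*:

- all positions of pieces that are not free, with the letters determined by $p$;
- the first $c$ positions of a free piece $(s,j)$, with the first $c$ letters of $\alpha_s|_j$;
- its last $c$ positions, with the last $c$ letters of $\omega_s|_j$.

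A *formal occurrence* of $N$ is an offset $0\le\kappa\le|H|-|N|$ at which any two facing positions either are both visible with equal letters or form a twin pair.

Let $\varphi^{\mathrm I}_F(p)$ say that no needle with a free piece has a formal occurrence. This is an LIA formula, because endpoints are affine and the letters of a periodic piece depend only on a residue.

### 5.2 II: Flat Needles

**Formula construction.** Given a frame, the *head* of a free piece $(s,j)$ is the longest prefix of $\alpha_s|_j$ with at most one cut. Its *tail* is the longest suffix of $\omega_s|_j$ with at most one cut.

The *skeleton* of a haystack replaces every free piece by
$$\text{head}\ \diamond\ \text{tail},$$
where $\diamond$ is a new letter.

Let $\varphi^{\mathrm{II}}_F(p)$ say that no flat needle is a factor of the skeleton of its haystack. Both words consist of constant and periodic pieces, so this too is an LIA formula.

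The next lemma will let us shorten heads and tails.

**Lemma 5.2.** *Let $N$ be $K$-flat, let $1\le|z|\le K$, and suppose $N$ is not a factor of $Pz^mS$. Then $N$ is a factor of $Pz^nS$ for at most $K+2K^2$ values $1\le n<m$.*

*Proof.* Put $q=|z|$, and call $i$ a *break* of a word $w$ if $w[i]\ne w[i+q]$.

In $Pz^nS$, let $[e,f)$ be the maximal interval with period $q$ that contains the displayed $z^n$. Its length is $r+nq$, where $r$ does not depend on $n$. The prefix of length $f$ is also a prefix of $Pz^mS$, and the suffix starting at $e$ is also a suffix of $Pz^mS$.

An occurrence of $N$ must therefore contain both positions $e-1$ and $f$. Then $e-1$ and $f-q$ are consecutive breaks of that occurrence, and their distance determines $n$.

It remains to count the distances between consecutive breaks of $N$. Write $N$ as at most $K$ factors with periods at most $K$. A break outside the last $2K$ positions of its factor is followed by another break within distance $K$, by periodicity. Hence at most $2K^2$ gaps exceed $K$, and there are at most $K+2K^2$ distinct distances. ∎

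### 5.3 III: A System of Constraints

Define
$$\varphi_F(p)\ :\Longleftrightarrow\ (\text{all coordinates of }p\text{ are at least }2c)\ \wedge\ \varphi_F^{\mathrm I}(p)\ \wedge\ \varphi_F^{\mathrm{II}}(p).$$
We first show that finitely many frames suffice.

**Lemma 5.3.** *One can compute $L$ with the following property. If a solution has count vector $p$, and all coordinates of $p$ are at least $2c$, then $\varphi_F(p)$ holds for a frame whose loops have length at most $L$.*

*Proof.* Let $(\pi_s)_s$ be the solution. Setting $\alpha_s=\omega_s=\pi_s$ gives a frame. It satisfies $\varphi_F(p)$, because a formal occurrence or an occurrence in a skeleton would be a real occurrence.

Keep $p$ fixed, and take a frame of least total length that satisfies $\varphi_F(p)$. We bound the length of $\alpha_s$; the argument for $\omega_s$ is symmetric. Let $h$ count all occurrences of free pieces in the haystacks, and put $T=(K+2K^2)h+2$.

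For each free piece $(s,j)$, *protect* the transitions of $\alpha_s$ that write its first $c$ letters and its first two cuts. At most $k(c+2)$ transitions are protected.

If $\alpha_s$ exceeds a computable length, it contains consecutive nonempty cycles $C_1,\dots,C_T$ at one state, with no protected transition, that all write on the same set of tapes. To find them, take many visits to one state within an unprotected stretch. Colour each pair of visits by the set of tapes written between them, and apply Ramsey's theorem.

For $1\le t<T$, consider deleting $C_1\cdots C_t$. The result is a frame with the same visible letters, so $\varphi^{\mathrm I}$ still holds.

The head of $(s,j)$ changes only if the cycles write on $j$ before its second cut. In that case they write no cut on $j$. Any product of them is again a path without cuts on $j$, so its output is $K$-flat. By Lemma 2.1, their outputs are nonempty powers of one word $z$ with $|z|\le K$. The deletion thus replaces a factor $z^m$ of the head by $z^{m_t}$, where
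$$m>m_1>\dots>m_{T-1}\ge1.$$

A maximal $\diamond$-free factor of a skeleton contains at most one head. By Lemma 5.2, it acquires an occurrence of its needle for at most $K+2K^2$ values of $t$. At most $h$ such factors change, so some $t$ preserves $\varphi^{\mathrm{II}}$. This contradicts minimality. ∎

Conversely, the formula yields a solution if it holds on a large enough set.

**Lemma 5.4.** *If $\varphi_F$ holds on a linear set $\Lambda'\subseteq\Lambda$ with $\dim\Lambda'=\dim\Lambda$, then the case has a solution.*

*Proof.* **Constructing a random run.** The two sets have the same affine hull. We can therefore choose a nonnegative integer combination $d$ of the periods of $\Lambda'$ such that every function of $\mathcal L$ that is nonconstant on $\Lambda$ has nonzero slope along $d$. By (R1), all coordinates of $d$ are positive. Each part $d_s$ is a circulation on $G_s$.

Call a loop of $G_s$ with count vector $d_s$ a *round*. By (F2), after replacing $d$ by a multiple, we may assume that:

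- for each chosen pair $\beta,\gamma$, there is a loop $\tau$ such that $\beta\gamma\tau$ and $\gamma\beta\tau$ are rounds;
- for any two free pieces of a component and each $|\delta|<D$ that is not a twin shift, some round begins with a witness against $\delta$.

Choose $b\in\Lambda'$ with large coordinates. By (F2), there are loops $\sigma_s$ with $\#(\alpha_s\sigma_s\omega_s)=b_s$. For a large integer $\lambda$, put
$$\pi_s=\alpha_s\,\sigma_s\,r_{s,1}\cdots r_{s,\lambda}\,\omega_s,$$
where the $r_{s,l}$ are independent, uniformly random rounds.

The count vector is $b+\lambda d\in\Lambda'$. The positions occupied by each round do not depend on the random choices. All asymptotic notation below refers to $\lambda\to\infty$.

**Claim.** With probability tending to 1, the following holds. If factors of length $\lceil\sqrt\lambda\rceil$ at position $i$ of a free piece $A=(s,j)$ and at position $i'$ of a piece $B$ are equal, then $B$ is a free piece of $G_s$ and $i'-i$ is a twin shift.

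To prove the claim, fix $A,B,i,i'$ that violate its conclusion. The factor of $A$ contains the complete outputs of $\Omega(\sqrt\lambda)$ rounds. For each such round $r$, we find a letter comparison that fails with probability bounded away from zero.

Let $x<D$ be a position where $(\beta\gamma)|_j$ and $(\gamma\beta)|_j$ differ. Switching $r$ between $\beta\gamma\tau$ and $\gamma\beta\tau$ changes its letter at $x$. The switch affects only letters that are among the first $D$ written by $r$ on a free piece. There are two possibilities.

1. The letter facing $x$ is not among these. Then, whatever the other rounds are, one of the two choices gives a mismatch.
2. It is among them. Then $B$ is a free piece of $G_s$. Measured from the starts of the two outputs of $r$, the alignment has a shift $|\delta|<D$. If $\delta$ were a twin shift, Lemma 5.1 would give $\delta=i'-i$, contrary to our assumption. So choosing a round that begins with a witness against $\delta$ gives a mismatch at a fixed position.

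Each selected comparison depends on at most two rounds. Each round writes $O(1)$ letters, so it takes part in $O(1)$ comparisons. Hence $\Omega(\sqrt\lambda)$ of the comparisons are independent, and the two factors agree with probability $2^{-\Omega(\sqrt\lambda)}$. A union bound over the $O(\lambda^2)$ choices proves the claim.

Fix a run with the claimed property, for $\lambda$ large. Suppose that a needle $N$ occurs in its haystack $H$.

**If $N$ is flat.** By (R3), $N$ is $K$-flat, so the occurrence contains at most one cut from each free piece of $H$. Every round writes a cut on every free piece of its component. The occurrence therefore overlaps each free piece in $O(1)$ positions.

By (R2), $|N|=\Omega(\lambda)$, so the occurrence does not lie inside a free piece. It can thus meet free pieces only within their heads and tails. Then $N$ occurs in the skeleton, contradicting $\varphi_F^{\mathrm{II}}$.

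**If $N$ has a free piece.** That piece has length $\Omega(\lambda)$, so it shares $\Omega(\lambda)$ positions with one piece of $H$. By the claim, the offset is an anchor. By the choice of $c$ and $d$, the distance between any two endpoints of pieces is then either less than $c$ or $\Omega(\lambda)$.

Take two facing positions, one of which is not visible. It lies in a free piece $A$ of $N$ or $H$, with at least $c$ positions of $A$ on either side. The part of $A$ within the occurrence is an interval between two endpoints of pieces. This interval either is the whole occurrence or extends to an end of $A$. Its length is therefore at least $c$, and hence $\Omega(\lambda)$.

Consequently, $A$ shares $\Omega(\lambda)$ positions with one piece $B$ of the other term. By the claim and Lemma 5.1, $A$ and $B$ have equal lengths and are aligned at a twin shift $|\delta|<D<c$. Our position thus faces a position of $B$, and the two form a twin pair.

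All other facing positions are visible and carry equal letters. So the occurrence is formal, contradicting $\varphi_F^{\mathrm I}$. ∎

**The procedure.** Split the input into cases and process each as follows.

1. If the case is not ready, apply Lemma 4.1 and recurse.
2. Otherwise, for every frame within the bound of Lemma 5.3, write $\{p\in\Lambda:\varphi_F(p)\}$ as a finite union of linear sets.
3. If one of these sets has dimension $\dim\Lambda$, answer *satisfiable*.
4. Otherwise, recurse with $\Lambda$ replaced by each of these sets. Also recurse on linear sets covering exactly the points of $\Lambda$ where a given coordinate equals $v$, for every coordinate and every $v<2c$.

Answer *unsatisfiable* if no branch succeeds.

**Theorem 5.5.** *The procedure decides (RP).*

*Proof.* Step 3 is correct by Lemma 5.4. Step 4 adds no solution and, by Lemma 5.3, loses none. All its sets have smaller dimension, either because step 3 failed or by (R1). Every recursive call thus has smaller rank. The recursion tree is finitely branching and has no infinite branch, so it is finite. ∎

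## 6 Other Position Constraints

**Disequalities, not prefix and not suffix.** With a new letter $\triangleright$,
$$
\begin{aligned}
t\ne t'&\iff\neg\mathrm{contains}({\triangleright}\,t\,{\triangleright},\ {\triangleright}\,t'\,{\triangleright}),\\
\neg\mathrm{prefixof}(t,t')&\iff\neg\mathrm{contains}({\triangleright}\,t,\ {\triangleright}\,t'),\\
\neg\mathrm{suffixof}(t,t')&\iff\neg\mathrm{contains}(t\,{\triangleright},\ t'\,{\triangleright}).
\end{aligned}
$$
The variables still range over the original alphabet.

**Letter at a position.** Guess the value of $\mathrm{str.at}(t,i)$. The value $\varepsilon$ amounts to a length constraint. A letter $a$ amounts to
$$t=yzy'\ \wedge\ |y|=i\ \wedge\ z\in\{a\},$$
with fresh $y,z,y'$ and with the letters of $t$ replaced by fresh constrained variables. This equation can be appended to the order used in Lemma 3.1. Comparing $x$ with the guessed value is a regular constraint.

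## 7 Decidability and Model Size

**Theorem 7.1.** *Satisfiability of $\mathcal E\wedge\mathcal R\wedge\mathcal I\wedge\mathcal P$ is decidable, where*

- *$\mathcal E$ is a chain-free conjunction of word equations and transducer constraints;*
- *$\mathcal R$ is a conjunction of regular constraints;*
- *$\mathcal I$ is an LIA formula over lengths and integer variables;*
- *$\mathcal P$ is any conjunction of position constraints.*

*Proof.* Apply Section 6 and Lemma 3.1. Express lengths by transition counts, and quantify the integer variables existentially. This gives finitely many instances of (RP), which Theorem 5.5 decides. ∎

In particular, one can decide whether $u$ is a factor of $v$ for every pair $(u,v)$ of a given rational relation.

Theorem 7.1 covers replaceAll with a constant pattern and a constant replacement. With variable replacements, straight-line formulae with regular constraints are decidable, while adding lengths makes them undecidable [5]. The same arithmetic idea applies to ¬contains.

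**Theorem 7.2.** *Satisfiability is undecidable for straight-line formulae with concatenation, $\mathrm{replaceAll}(x,a,y)$, regular constraints and one ¬contains.*

*Proof.* On $a^*$, concatenation adds lengths and $\mathrm{replaceAll}(x,a,y)$ multiplies them. Given an integer polynomial $E$, write $1-E^2=P-Q$, where $P,Q$ have nonnegative coefficients. Compute $a^P$ and $a^Q$ from unary inputs. Then $\neg\mathrm{contains}(a^P,a^Q)$ holds iff $P>Q$, that is, iff $E=0$. This is Hilbert's tenth problem. ∎

Outside the chain-free fragment, one might try to handle position constraints by enumerating models up to exponential length and checking them directly. This is incomplete even for equations and regular constraints alone.

**Theorem 7.3.** *For every $n\ge7$, there are deterministic automata $\mathcal D_2,\dots,\mathcal D_n$ over $\{a,b\}$, each with at most $4n^2$ states, such that*
$$xy=zab\ \wedge\ yx=zba\ \wedge\ \bigwedge_{q=2}^n x\in L(\mathcal D_q)$$
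*is satisfiable, and every model has $|xy|\ge2^{2^{n-2}}$.*

*Proof.* We construct a quantity that small automata can compute modulo $q$. On solutions of the two equations it is unbounded, but only logarithmic in their length.

**Solutions of the equations.** The pairs $(x,y)$ in solutions are exactly those obtained from $(a,b)$ by the steps
$$\mathsf L:(x,y)\mapsto(x,xy),\qquad\mathsf R:(x,y)\mapsto(yx,y).$$
Both steps clearly preserve solvability. Conversely, $x$ and $y$ are nonempty in any solution, and $|xy|=2$ forces $(x,y)=(a,b)$. If $|xy|>2$, a shorter one of $x,y$ is a prefix of $z$, and hence of the other. Cancelling it undoes a step.

**An infinite automaton.** Let $\zeta=e^{\pi i/3}$, so that $\zeta^2+1=\zeta$. On the lattice $\mathbb Z[\zeta]$, define
$$A(v)=\zeta v,\qquad B(v)=\zeta v+1.$$
These are rotations of order 6 about $0$ and $\zeta$, respectively, and $ABA=BAB$.

Define three permutations of $\{1,2,3,4\}\times\mathbb Z[\zeta]$:

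| | $(1,v)$ | $(2,v)$ | $(3,v)$ | $(4,v)$ |
|---|---|---|---|---|
| $s_1$ | $(2,v)$ | $(1,v)$ | $(3,Av)$ | $(4,Av)$ |
| $s_2$ | $(1,Av)$ | $(3,v)$ | $(2,v)$ | $(4,Bv)$ |
| $s_3$ | $(1,Bv)$ | $(2,Bv)$ | $(4,v)$ | $(3,v)$ |

Products of these permutations act from left to right. Checking the four columns gives the braid relations
$$s_1s_3=s_3s_1,\qquad s_1s_2s_1=s_2s_1s_2,\qquad s_2s_3s_2=s_3s_2s_3.$$

Put $\hat a=s_1s_3^{-1}$ and $\hat b=\hat a s_2\hat a^{-1}s_2^{-1}$. Let $\theta$ be the morphism with $\theta(a)=\hat a$ and $\theta(b)=\hat b$. The relations give
$$(s_1s_2)\hat a^{-1}(s_1s_2)^{-1}=s_1(s_2s_3s_2^{-1})s_1^{-1}s_2^{-1}=s_1s_3^{-1}s_2s_3s_1^{-1}s_2^{-1}=\hat b.$$
Now $\hat a$ commutes with $s_1$, and conjugation by $s_1s_2$ sends $s_1$ to $s_2$. So $\hat b$ commutes with $s_2$. From the two expressions for $\hat b$, we obtain
$$s_1\hat a s_1^{-1}=\hat a,\qquad s_1\hat b s_1^{-1}=\hat a\hat b,\qquad s_2^{-1}\hat a s_2=\hat b\hat a,\qquad s_2^{-1}\hat b s_2=\hat b.$$

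For a solution, let $g$ be its sequence of steps, with $\mathsf L$ replaced by $s_1$ and $\mathsf R$ by $s_2^{-1}$. Induction on the sequence gives
$$\theta(x)=g\hat a g^{-1},\qquad\theta(y)=g\hat b g^{-1}.$$

**What the automaton computes.** Let $P$ be the point obtained from $0$ by applying $A$ for each $\mathsf L$ and $B^{-1}$ for each $\mathsf R$, in order. Then $g$ sends $(4,0)$ to $(4,P)$, and $\hat a$ sends this to $(3,\zeta P)$.

The permutations $s_1,s_2$ preserve $\{1,2,3\}\times\mathbb Z[\zeta]$, and there they only multiply the second component by powers of $\zeta$. Hence reading $x$ from $(4,0)$ ends with a second component $v(x)$ satisfying
$$|v(x)|=|P|.$$

Every natural number occurs as $P$. Indeed, $A^{-1}=A^5$ and $B=(B^{-1})^5$, and $A^{-1}$ followed by $B$ adds 1.

On the other hand, a block of $\mathsf L$ steps preserves the modulus of the current point. A block of $\mathsf R$ steps rotates it about $\zeta$, and so increases its modulus by at most 2. There are therefore at least $|P|/2$ maximal blocks of $\mathsf R$ steps. All but possibly the last are followed by $\mathsf L$, and $\mathsf R$ followed by $\mathsf L$ at least doubles $|xy|$. Since initially $|xy|=2$,
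$$|xy|\ge2^{|v(x)|/2}.$$

**The finite automata.** Let $m=\mathrm{lcm}(1,\dots,n)$. For $n\ge7$, we have $m\ge2^n$ [21]. Choose a solution with $P=m/2$, and let $v_0$ be its value $v(x)$.

Obtain $\mathcal D_q$ by reducing the second component modulo $q$. It has $4q^2$ states, starts in $(4,0)$, and accepts when the second component is congruent to $v_0$. The chosen solution satisfies all the constraints.

In every model, $v(x)-v_0\in m\mathbb Z[\zeta]$. Nonzero points of this lattice have modulus at least $m$, and $|v_0|=m/2$. Hence $|v(x)|\ge m/2$, and
$$|xy|\ge2^{m/4}\ge2^{2^{n-2}}.\qquad∎$$

## 8 Related Work

The closest results to Theorem 7.1 are those of [6] and [14]. It contains the decidability statements of both, but does not replace their complexity bounds. Encoding ¬contains between flat words in LIA comes from [2, 6]. Choosing a sufficiently irregular word so that it can match only a copy of itself is central to [14], and goes back to Karhumäki, Mignosi, and Plandowski [15]. Here that idea must handle correlated tapes and prescribed transition counts, for many constraints at once.

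Twin shifts are a form of the bounded delays studied by Choffrut [7]. Aiswarya, Manuel, and Sunny [3] decide whether all pairs of a rational relation are conjugate. This also follows from Theorem 7.1, since $u,v$ are conjugate iff $|u|=|v|$ and $u$ is a factor of $vv$. Our recursion follows the pattern of Kosaraju's decomposition for vector addition systems [17]: bounded transitions are unfolded until everything can be pumped. Inequalities of the form $x\le yz$, as in our opening example, were studied by Givan et al. [13].

The equations of Theorem 7.3 define the classical standard pairs of Sturmian words [20]. The action of the four-strand braid group on the free group of rank two is known [9], and Kassel and Reutenauer [16] related it to Sturmian morphisms. Our table records the effect of forgetting one strand. That idea is borrowed from work on the congruence subgroup property [4, 10], and we use it here to bound solution lengths. Regular constraints alone give PSPACE-hardness [18], but without equations their shortest models are at most exponential.
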